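# A converse to the Bloch–Ogus theorem for flat connections

Claude

*Autonomous unpublished manuscript*

**Abstract.** Esnault and Viehweg gave three kinds of flat connections on blown-up surfaces whose second de Rham cohomology sheaf does not inject into its generic stalk. We show that in dimension $d\ge2$ this happens for every connection that is not trivialised by a finite étale cover. Irregular singularities are allowed. After two point blow-ups, injectivity fails in every degree $2\le i\le d$, with a kernel of uncountable dimension for $i\geq 3$. The range of degrees and the number of blow-ups are optimal. In the opposite direction, the Gersten complex of every flat connection is exact at very general points.

## 1. Introduction

Let $S$ be a smooth connected complex variety of dimension $d$, and let $M=(E,\nabla)$ be an algebraic vector bundle with a flat connection (a *connection*, for short). Pullbacks of $M$ are also denoted by $M$. Cohomology means algebraic de Rham cohomology.

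Let $\mathcal H^i(M)$ be the Zariski sheaf associated with $U\mapsto H^i(U,M)$. The coniveau filtration gives the Gersten complex
$$0\to \mathcal H^i(M)\to \bigoplus_{y\in S^{(0)}} i_{y*}H^i(y,M)\to \bigoplus_{y\in S^{(1)}} i_{y*}H^{i-1}(y,M)\to\cdots. \tag{G}$$
Let $\mathcal K^i(M)\subset\mathcal H^i(M)$ be the subsheaf of germs that vanish at the generic point. It is zero for $i\le1$ by purity, and for $i>d$ because the de Rham complex ends in degree $d$.

Call $M$ *finite* if it becomes trivial on a finite étale cover. For regular singular connections this means that the monodromy is finite.

### Previous results

Bloch and Ogus [BO] proved that (G) is exact for trivial $M$. The semi-local form of their theorem, due to Gabber (see [CTHK]), gives exactness for finite $M$. Panin and Zainoulline [PZ] proved the analogue for the étale cohomology of a smooth projective family with finite coefficients; see also [SZ]. Schreieder [Sch] strengthened the underlying effacement theorem to a moving lemma, for theories with coefficients coming from the ground field.

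For non-finite connections, the best results I know are those of Esnault and Viehweg [EV]. They showed that $\mathcal K^2\ne0$ on the blow-up of a surface at a point, for:

- certain hypergeometric connections of rank one;
- certain unitary connections of rank one;
- the Gauss–Manin connection of a product of two families of curves with ample Hodge bundle.

The last example shows that the de Rham analogue of [PZ] fails in degree $4$.

### New results

Assume $d\ge2$. Let $S_1\to S$ be the blow-up of a point $p$, with exceptional divisor $F=\mathbb P(T_pS)$. Let $S_2\to S_1$ be the blow-up of a point $q\in F$, with exceptional divisor $F_2$, and let $F_1\subset S_2$ be the strict transform of $F$.

We say that injectivity *fails totally* at a closed point $z$ if
$$\mathcal K^2(M)_z\ne0\qquad\text{and}\qquad \dim_{\mathbb C}\mathcal K^i(M)_z=2^{\aleph_0}\quad\text{for }3\le i\le d .$$
Let $\bar K$ be an algebraic closure of $\mathbb C(S)$.

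**Theorem A.** *Suppose that $M$ is not finite.*

1. *For very general $(p,q)\in\mathbb P(TS)$, injectivity fails totally at every closed point of $F_1\cap F_2\subset S_2$.*
2. *Suppose that $M_{\bar K}$ has a nontrivial simple quotient $Q$; this holds if $M$ is semisimple. Then, for very general $p$, injectivity fails totally on $S_1$ at every closed point of some hyperplane of $F$. If $Q$ does not descend to a subfield of transcendence degree one over $\mathbb C$, it fails totally at every closed point of $F$.*

*The classes exhibiting the failure remain linearly independent on all étale neighbourhoods of the point.*

This gives the converse of the Bloch–Ogus theorem.

**Corollary.** *Fix $i$ with $2\le i\le d$. The following are equivalent:*

- *$M$ is finite;*
- *the complexes* (G) *are exact on every smooth variety mapping to $S$;*
- *$\mathcal K^i(M)=0$ on every double blow-up $S_2$.*

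One blow-up is not enough in general (Example 8.1). In degree two we can prescribe $p$ and determine exactly which Gysin classes vanish.

**Theorem B.** *Let $M$ and $p$ be arbitrary, let $q\in F$ be very general, and let $z\in F_1\cap F_2$ be a closed point. The Gysin image of $\sigma\in E_p=H^0(F_2,M)$ vanishes in $\mathcal H^2(M)_z$ if and only if the local solution of $M$ with value $\sigma$ at $p$ is algebraic.*

Failure is nevertheless confined to special points.

**Theorem C.** *For every connection $M$ on $S$, the complexes* (G) *are exact at every very general closed point of $S$.*

Finally, let $f:X\to S$ be smooth and projective, with Gauss–Manin connections $M^j$. Let $\mathcal K^n(f)$ be the sheaf of germs of classes in $H^n(f^{-1}U)$ that vanish over the generic point.

**Corollary D.**

1. *One always has $\mathcal K^n(f)=0$ for $n\le2$. If every $R^jf_*\mathbb C$ has finite monodromy, then $\mathcal K^n(f)=0$ for all $n$, after base change to any smooth variety.*
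2. *If $R^jf_*\mathbb C$ has infinite monodromy, then $\mathcal K^n(f)\neq0$ for $j+2\le n\le j+d$ after blowing up one very general point of $S$. In particular, every non-isotrivial family of curves over $S$ gives a counterexample in the least possible degree, $n=3$.*
3. *If the Kodaira–Spencer map of $M^j$ at $p$ is nonzero in the direction $q$, then injectivity for $M^j$ fails totally along $F_1\cap F_2$. No genericity is needed here.*

I do not know whether "very general" can be replaced by "general" in Theorems A and C.

The use of Gysin classes of exceptional divisors comes from [EV]. We give two obstructions to their local vanishing. The first (§3) is a higher-degree version of Zariski's lemma on the intersection form of a fibre. The second (§4) uses reduction to positive characteristic, in the spirit of Ogus's description of de Rham cohomology sheaves by $p$-curvature [O]. A descent argument modelled on Shafarevich maps [Ko1], together with a theorem of André, shows that one of the two always applies. The Grothendieck–Katz conjecture is not assumed.

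## 2. Preliminaries

### 2.1. Generic points and families

We write $k_0\subset\mathbb C$ for a countable algebraically closed field over which the data fixed so far are defined. A complex point of a $k_0$-variety is *generic* if it lies on no proper closed subvariety defined over $k_0$. Very general points are generic. Any further finite collection of complex algebraic data can be *spread out*: it is the fibre, at a generic point $t_0$, of a family over a smooth connected affine $k_0$-variety $T$.

We use generic base change. For a smooth morphism $Y\to T$ and any connection on $Y$, there is a dense open subset of $T$ over which the relative de Rham cohomology sheaves are vector bundles with Gauss–Manin connection, compatible with base change. This follows from the holonomicity of direct images [HTT, Chapter 3] and needs no regularity. By the long exact sequence, the same holds for cohomology with supports in a closed subset of $Y$.

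### 2.2. Algebraic solutions

We recall some standard facts. Rational horizontal sections of a connection are regular, and subconnections at the generic point extend over $S$.

The span of the horizontal vectors of $M_{\bar K}$ is Galois stable. It descends to the largest finite subconnection $M^{\rm fin}\subset M$, whose local solutions are exactly the algebraic solutions of $M$. Thus $M$ is finite if and only if $M_{\bar K}$ is trivial.

If $h:Y\to S$ is dominant, with $Y$ smooth and connected, every horizontal section of $h^*M$ lies in $h^*M^{\rm fin}$. To see this, restrict to multisections of $h$.

If $M$ is semisimple, so is $M_{\bar K}$, because socles are Galois stable.

### 2.3. The classes

Let $z$ be a closed point of $F\subset S_1$ or of $F_2\subset S_2$. Let $u$ be a local equation of this divisor, and complete it to local coordinates $u,v,t_1,\dots,t_{d-2}$ centred at $z$. For $0\le r\le d-2$ and $a\in(\mathbb C^\times)^r$, put
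$$\alpha_a=d\log(1-a_1t_1)\wedge\dots\wedge d\log(1-a_rt_r).$$
For $r=0$ there is one index $a$, and $\alpha_a=1$. By partial fractions, the forms $\alpha_a$ are linearly independent over $\mathbb C$.

Given $\sigma\in E_p$, choose a local section $\tilde\sigma$ of $E$ on $S$ with value $\sigma$ at $p$. Since $\{u=0\}$ maps to $p$, the form
$$\nabla(\tilde\sigma\, d\log u\wedge\alpha_a)=\nabla\tilde\sigma\wedge d\log u\wedge\alpha_a$$
is regular at $z$. It is exact where $u\neq0$, so it defines a class
$$c_a(\sigma)\in\mathcal K^{r+2}(M)_z .$$
This class is linear in $\sigma$ and independent of $\tilde\sigma$. Up to sign it is the Gysin image of $\sigma\otimes\alpha_a$. For $r=0$ we write $c(\sigma)$.

Suppose a finite sum $\sum_a c_a(\sigma_a)$ vanishes on an étale neighbourhood $V$ of $z$. We may take $V$ affine and connected, with all the functions $1-a_it_i$ that occur invertible on it. Then there is a regular $E$-valued form $\eta$ on $V$ such that
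$$\beta=\sum_a\tilde\sigma_a\,d\log u\wedge\alpha_a-\eta\quad\text{is closed.} \tag{1}$$
Total failure follows if, for some $\sigma$ and each $r$, the classes $c_a(\sigma)$ are linearly independent.

## 3. The positivity obstruction

Let $B$ be a smooth connected affine variety, $Q$ a connection on $B$, and $b\in B$ a point with ideal $\mathfrak m_b$. Throughout this section we assume:

> $(*)$ If $C$ is a smooth connected curve and $h:C\to B$ is nonconstant with $b\in h(C)$, then $H^0(C,h^*Q)=0$.

Let $\Delta=\sum\Delta_\nu$ be a simple normal crossings (snc) divisor on a smooth variety $X$, with ordered components and local equations $f_\nu$. A *stratum* $Z$ is a connected component of some $\bigcap_{\nu\in J}\Delta_\nu$. Write $J(Z)=J$ and $\omega_Z=\bigwedge_{\nu\in J}d\log f_\nu$. Let $Z^\circ$ be the complement in $Z$ of the other components of $\Delta$.

For a connection $N$ on $X$, the logarithmic de Rham complex computes $H^*(X-\Delta,N)$ [D2, II.3]. The rule $\gamma\wedge\omega_Z\mapsto\gamma|_Z$ defines
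$$\operatorname{res}_Z:H^j(X-\Delta,N)\to H^{j-\operatorname{codim}Z}(Z^\circ,N).$$
If $\operatorname{codim}Z=j$, the residue is a horizontal section of $N|_Z$. We call these the *top residues* of the class.

Now let $g:X\to B$ be projective, with $X$ smooth and connected of dimension $d$, and suppose that
$$\mathfrak m_b\mathcal O_X=\mathcal O_X\Big(-\sum m_\nu\Delta_\nu\Big),\qquad m_\nu\ge0 .$$
Let $x$ be a general linear combination of a finite set of generators of $\mathfrak m_b$. By Bertini's theorem, $\operatorname{div}(g^*x)=\sum m_\nu\Delta_\nu+D$, where $D$ is smooth (possibly empty) and $\Delta+D$ is snc. Call a stratum *vertical* if it lies in $g^{-1}(b)$.

**Proposition 3.1.** *Let $1\le j\le d-1$ and $\beta\in H^j(X-\Delta,g^*Q)$. Then the top residues of $d\log x\cup\beta$ along all vertical strata of $\Delta+D$ vanish.*

*Proof.* In this proof, $Z$ and $W$ denote strata of $\Delta$ of codimension $j$ and $j+1$ respectively. Put
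$$\rho_Z=\operatorname{res}_Z\beta,\qquad \tau_W=\operatorname{res}_W(d\log x\cup\beta).$$

Suppose that $Z$ meets $g^{-1}(b)$ but is not vertical. Then $Z$ contains an irreducible curve that meets $g^{-1}(b)$ and is not contained in it. By $(*)$, $\rho_Z$ vanishes on that curve. Being horizontal, $\rho_Z$ is zero.

From now on we consider only vertical $Z$ and $W$. They are projective, and $\rho_Z,\tau_W$ are constant vectors in $Q_b$. Measure degrees with an ample line bundle on $X$, and fix a Hermitian inner product on $Q_b$.

For $W\subset Z$, write $J(W)=J(Z)\cup\{\nu\}$. Put $m_{WZ}=m_\nu$, and define the sign $\epsilon_{WZ}$ by $d\log f_\nu\wedge\omega_Z=\epsilon_{WZ}\,\omega_W$. Expanding $d\log x$ at the generic point of $W$ gives
$$\tau_W=\sum_{Z\supset W}\epsilon_{WZ}\,m_{WZ}\,\rho_Z. \tag{2}$$
Non-vertical strata containing $W$ contribute nothing, as shown above.

The class $\operatorname{res}_Z(d\log x\cup\beta)\in H^1(Z^\circ-D)\otimes Q_b$ has residue $\epsilon_{WZ}\tau_W$ along each $W\subset Z$. It has residue $\rho_Z$ along each component of $Z\cap D$. Its residue divisor is cohomologically trivial on $Z$, and $\dim Z\geq1$. Taking degrees gives
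$$\sum_{W\subset Z}\epsilon_{WZ}\deg(W)\,\tau_W=-\deg(Z\cap D)\,\rho_Z. \tag{3}$$

For a stratum $Y$, define
$$n(Y)=\#\{\nu\in J(Y):m_\nu=0\},\qquad w_Y=\prod_{\nu\in J(Y),\ m_\nu>0}m_\nu^{-1}.$$
We prove by descending induction on $n$ that $\tau_W=0$ whenever $n(W)=n$, and that $\deg(Z\cap D)\rho_Z=0$ whenever $n(Z)=n$. For large $n$ there is nothing to prove.

If $m_{WZ}\ne0$, then $n(W)=n(Z)$ and $w_Wm_{WZ}=w_Z$. If $m_{WZ}=0$, then $n(W)=n(Z)+1$. Hence (2) gives
$$\sum_{n(W)=n}w_W\deg(W)\,\|\tau_W\|^2=\sum_{n(Z)=n}w_Z\Big\langle\rho_Z,\sum_{W\subset Z,\ n(W)=n}\epsilon_{WZ}\deg(W)\,\tau_W\Big\rangle .$$
By induction, the terms with $n(W)=n+1$ vanish, so we may include them in the inner sum. Then (3) yields
$$\sum_{n(W)=n}w_W\deg(W)\,\|\tau_W\|^2+\sum_{n(Z)=n}w_Z\deg(Z\cap D)\,\|\rho_Z\|^2=0 .$$
Every term is nonnegative, so every term vanishes. This completes the induction.

The vertical strata of $\Delta+D$ of codimension $j+1$ are the $W$ and the components of the $Z\cap D$. The residues along them are $\tau_W$ and $\pm\rho_Z$. Since $\deg(Z\cap D)>0$ when $Z\cap D\ne\emptyset$, they all vanish. ∎

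**Lemma 3.2.** *Let $Y$ be smooth and projective, and let $Y^\circ$ be the complement of an snc divisor. Let $\alpha$ be a $\mathbb C$-linear combination of forms $d\log h_1\wedge\dots\wedge d\log h_r$ with $h_i\in\mathcal O(Y^\circ)^\times$. If all top residues of $\alpha$ vanish, then $\alpha=0$ as a form.*

*Proof.* We use [D3, §3.2]. The classes of these products span the complexified image of a morphism of mixed Hodge structures $\mathbb Q(-r)^{\oplus n}\to H^r(Y^\circ,\mathbb Q)$. This image meets $W_{2r-1}$ trivially. The vanishing of the top residues puts $[\alpha]$ in $W_{2r-1}$, so $[\alpha]=0$. Global logarithmic forms inject into cohomology, so $\alpha=0$. ∎

**Proposition 3.3.** *Let $V$ be a smooth connected affine variety with étale coordinates $u,v,t_1,\dots,t_{d-2}$, and let $g:V\to B$ be a morphism. Assume one of the following.*

- (a) *$\mathfrak m_b\mathcal O_V=(uv)$, and $\{u=v=0\}\neq\emptyset$.*
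- (b) *$\mathfrak m_b\mathcal O_V=(u)$, the divisor $\{u=0\}$ is irreducible, and there are $x,x'\in\mathfrak m_b$ of order one along it such that $y=(x/x')|_{u=0}$ satisfies $\partial y/\partial v\neq0$.*

*Suppose that (1) holds with coefficients in $g^*Q$, where $0\le r\le d-2$ and $\tilde\sigma_a$ has the constant value $\sigma_a\in Q_b$ on $\{u=0\}$. Then all $\sigma_a$ are zero.*

*Proof.* Choose a smooth $X\supset V$, projective over $B$, such that $\mathfrak m_b\mathcal O_X$ is invertible and $\Delta=(X-V)\cup g^{-1}(b)$ is snc. This is possible by resolution of singularities preserving the snc locus [Ko2, 10.45]. The form $\beta$ defines a class on $X-\Delta$ of degree $j=r+1\le d-1$, so Proposition 3.1 applies. Put $\alpha=\sum\sigma_a\otimes\alpha_a$.

(a) Let $Y$ be the closure of a component of $\{u=v=0\}$. It is a vertical stratum. At its generic point, a general $x$ equals $uv$ times a unit, and $\beta$ has no pole along $v=0$. Hence
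$$\operatorname{res}_Y(d\log x\cup\beta)=\pm[\alpha|_{Y^\circ}].$$
By Proposition 3.1, all top residues of $\alpha|_{Y^\circ}$ vanish. By Lemma 3.2, $\alpha|_{Y^\circ}=0$. The $t_i$ are algebraically independent on $Y$, so all $\sigma_a$ are zero.

(b) Let $Y$ be the closure of $\{u=0\}$. Include $x,x'$ among the generators of $\mathfrak m_b$. The condition $\partial y/\partial v\ne0$ is open, so we may replace $x,x'$ by general linear combinations. Their residual divisors $D,D'$ then make $\Delta+D+D'$ snc.

The top residues of $d\log x\cup\beta$ along vertical strata of this divisor vanish. For strata not contained in $D'$, this is Proposition 3.1. For the others, it holds because the class extends across $D'$. The same is true for $x'$, and hence for $d\log(x/x')\cup\beta$.

The residue of the last class along $Y$ is $\pm[d\log y\wedge\alpha]$. Lemma 3.2 gives $d\log y\wedge\alpha=0$. Since $\alpha$ is a multiple of $dt_1\wedge\dots\wedge dt_r$ and $\partial y/\partial v\ne0$, we get $\alpha=0$. So all $\sigma_a$ are zero. ∎

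## 4. The obstruction in positive characteristic

Since $p$ denotes a point, we write $\ell$ for the characteristic. The $\ell$-curvature of a connection is $\psi(\partial)=\nabla_\partial^{\,\ell}-\nabla_{\partial^\ell}$. It is an $\mathcal O$-linear endomorphism, and it depends $\ell$-linearly on $\partial$ [K1, §5].

A connection over a field of characteristic zero has *vanishing $\ell$-curvatures* if it has a model over a finitely generated subring $A$ whose reductions at all maximal ideals of $A$ have $\psi=0$. This property survives enlarging $A$, and it passes to pullbacks and subquotients.

Fix $(p,q)$ and a tangent vector $\xi$ spanning $q$. Let $E_p^\psi$ be the set of $\sigma\in E_p$ such that, for some model of $(S,M,p,\xi,\sigma)$, one has $\psi(\xi)\sigma=0$ at every maximal ideal. This is a linear subspace of $E_p$ that depends only on $(p,q)$.

Given a closed point $z\in F_1\cap F_2$, we can choose local coordinates $x_1,\dots,x_d$ at $p$ and $u,v,t_1,\dots,t_{d-2}$ at $z$ such that $\xi=\partial/\partial x_1$ at $p$ and
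$$x_1=uv,\qquad x_2=u^2v,\qquad x_{i+2}=u^2v\,t_i. \tag{4}$$
Here $F_2=\{u=0\}$ and $F_1=\{v=0\}$.

**Proposition 4.1.** *If $\sum_a c_a(\sigma_a)$ vanishes on an étale neighbourhood of $z$, then every $\sigma_a$ lies in $E_p^\psi$. In particular, if $E_p^\psi\ne E_p$, injectivity fails totally at $z$.*

*Proof.* Fix a local basis of $E$, and use lifts $\tilde\sigma$ with constant coefficients in it. Spread out the neighbourhood and the relation (1) over a finitely generated ring $A\subset\mathbb C$. Localise $A$ so that, modulo every maximal ideal, the indices $a$ that occur stay distinct and have nonzero entries.

Reduce modulo any maximal ideal, with residue field $\mathbb F$ of characteristic $\ell$. Complete at $p$ and $z$, and put $R=\mathbb F[[u,v,t]]$. We keep the same notation for the reductions.

Write $\nabla_i=\nabla_{\partial/\partial x_i}$, and use multi-index notation. Define a new lift of $\sigma$ by the truncated Taylor formula
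$$\hat\sigma=\sum_{|n|<\ell}\frac{(-x)^n}{n!}\nabla^n\tilde\sigma .$$
The $\nabla_i$ commute, so the derivative telescopes:
$$\nabla\hat\sigma=\sum_i\sum_{|n|=\ell-1}\frac{(-x)^n}{n!}\,\nabla_i\nabla^n\tilde\sigma\;dx_i .$$
By (4), each $x^ndx_i$ in this sum lies in $u^{\ell+1}v^\ell\,\Omega^1_R(\log uv)$, except for $x_1^{\ell-1}dx_1$. The value of $\nabla_1^\ell\tilde\sigma$ at $p$ is $\psi(\xi)\sigma$. Wilson's theorem therefore gives
$$\nabla\hat\sigma\equiv-\widehat{\psi(\xi)\sigma}\;(uv)^\ell\,d\log(uv)\pmod{u^{\ell+1}v^\ell\,E\otimes\Omega^1_R(\log uv)}. \tag{5}$$

Let $I=(u^\ell,v^\ell)$. Then $I\cdot E\otimes\Omega^\bullet_R$ is a subcomplex of the de Rham complex. By (5), every $\hat\sigma$ is horizontal modulo $I$. So $\sigma\mapsto\hat\sigma$ identifies the quotient complex with $E_p\otimes(\Omega^\bullet_R/I\Omega^\bullet_R)$, with differential $1\otimes d$.

Since $u^{\ell+1}v^\ell\,\Omega_R^2(\log uv)\subset I\Omega_R^2$, formula (5) also gives
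$$\nabla\hat\sigma\wedge d\log u\equiv\psi(\xi)\sigma\otimes(uv)^{\ell-1}du\wedge dv\pmod I .$$
The difference $\hat\sigma-\tilde\sigma$ is divisible by $u$, so replacing $\tilde\sigma_a$ by $\hat\sigma_a$ in (1) only changes $\eta$. Therefore
$$\sum_a\psi(\xi)\sigma_a\otimes(uv)^{\ell-1}du\wedge dv\wedge\alpha_a$$
is exact in the quotient complex.

For $n\in\mathbb Z_{>0}^r$, the coefficient of
$$(uv)^{\ell-1}t_1^{\ell n_1-1}\cdots t_r^{\ell n_r-1}\;du\wedge dv\wedge dt_1\wedge\dots\wedge dt_r$$
in an exact form is zero. Expanding $\alpha_a$, we obtain $\sum_a a^{\ell n}\,\psi(\xi)\sigma_a=0$ for all such $n$. The characters $n\mapsto a^{\ell n}$ are distinct, hence linearly independent. So $\psi(\xi)\sigma_a=0$ for all $a$.

For the last assertion, take $\sigma\notin E_p^\psi$ and apply the first assertion to scalar multiples $\sigma_a=\lambda_a\sigma$. ∎

**Lemma 4.2.** *If $(p,q)$ is generic and $E_p^\psi=E_p$, then $M$ has vanishing $\ell$-curvatures.*

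*Proof.* Choose a model $(S_0,M_0)$ over a finitely generated ring $A_0\subset k_0$, with $S_0$ smooth with geometrically connected fibres. Apply the definition of $E_p^\psi$ to a basis of $E_p$. We get a finitely generated ring $A\supset A_0$ and a morphism $\operatorname{Spec}A\to\mathbb P(T_{S_0/A_0})$ such that $\psi$ vanishes in the direction given by each closed point of $\operatorname{Spec}A$.

By genericity this morphism is dominant, so its image contains a dense open set $O$. After localising $A_0$, the set $O$ meets every fibre over $\operatorname{Spec}A_0$. On each closed fibre, $\psi$ then vanishes on a dense set of tangent directions, hence identically. ∎

We need André's theorem ([An]; see [CL, Théorème 2.6]): *a $1$-form on a smooth variety over a number field that is exact modulo almost every prime is exact.*

**Lemma 4.3.** *Let $C$ be a smooth affine curve over a field of characteristic zero. Let $N$ be an extension of a trivial connection by a trivial connection on $C$. If $N$ has vanishing $\ell$-curvatures, then $N$ is trivial.*

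*Proof.* The extension is given by a matrix of $1$-forms, and it splits exactly when all entries are exact. Choose a model over $A$ as in the definition. By Cartier descent [K1, Theorem 5.1] and affineness, every reduction of the extension splits. So every entry $\omega$ is exact modulo every maximal ideal of $A$.

Suppose that $\omega$ is not exact. By generic base change it remains non-exact at some closed point of $\operatorname{Spec}A_{\mathbb Q}$. The residue field there is a number field, which contradicts André's theorem. ∎

## 5. Proof of Theorem A

Since $M$ is not finite, $M_{\bar K}$ has a nontrivial quotient $Q$ all of whose proper quotients are trivial. For instance, take a nontrivial quotient of least rank. In part (2), take the given simple quotient.

Choose an algebraically closed field $L$ with $\mathbb C\subset L\subset\bar K$ such that $Q$ descends to a connection $Q_L$ over $L/\mathbb C$, with $e=\operatorname{trdeg}(L/\mathbb C)$ as small as possible. Then $e\ge1$. Passing to models, we obtain:

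- a smooth connected affine variety $B$ of dimension $e$, with $L$ algebraic over $\mathbb C(B)$;
- a connection $Q_B$ on $B$ inducing $Q_L$;
- a connected variety $S'$ with an étale morphism $S'\to S$ and a smooth morphism $g:S'\to B$;
- a surjection of connections $M|_{S'}\to g^*Q_B$.

Enlarge $k_0$ so that all of this is defined over it.

**Lemma 5.1.** *Suppose that $Q$ is simple, or that $M$ has vanishing $\ell$-curvatures. Then $(Q_B,b)$ satisfies $(*)$ for every generic $b\in B$.*

*Proof.* Suppose that a curve $h:C\to B$ through $b$, with a nonzero horizontal section, violates $(*)$. Spread out these data. We get a smooth family of connected curves $\mathcal C\to T$, a morphism $h:\mathcal C\to B$ that is nonconstant on the fibres, and a nonzero section of $h^*Q_B$ that is horizontal along the fibres.

Since $b$ is generic, $h$ is dominant. At a general point of $\mathcal C$, the differential $dh$ is surjective and is nonzero along the fibre. So, after replacing $T$ by a suitable subvariety of dimension $e-1$, we may assume that $h$ is dominant and generically finite. Embed $\mathbb C(\mathcal C)$ in $L$ over $\mathbb C(B)$. Let $L'\subset L$ be the algebraic closure of $\mathbb C(T)$; it has transcendence degree $e-1$.

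Let $N\subset Q_L$ be the $L'$-space of vectors killed by $\operatorname{Der}(L/L')$. It is nonzero, and $N_L=N\otimes_{L'}L$ injects into $Q_L$ by the usual Wronskian argument. Every derivation of $L'/\mathbb C$ extends to $L$, and each extension normalises $\operatorname{Der}(L/L')$. By flatness, the extension preserves $N$, and its action on $N$ is independent of the choice. So $N$ is a connection over $L'/\mathbb C$, and $N_L$ is a nonzero subconnection of $Q_L$.

We claim that $N_L=Q_L$, which contradicts the minimality of $e$. If $Q$ is simple, the claim is clear.

Suppose instead that $M$ has vanishing $\ell$-curvatures. The proper quotient $Q_L/N_L$ becomes trivial over $\bar K$, so it is trivial by §2.2. Hence $Q_L$, viewed as a connection relative to $L'$, is an extension of a trivial connection by a trivial connection. This extension is defined on a smooth affine $L'$-curve $C'$ with function field inside $L$.

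Since $g$ is dominant and $L$ is algebraically closed, we may choose $C'$ so that $C'\to B_{L'}$ lifts to $S'_{L'}$. The extension is then a quotient of a pullback of $M$, so it has vanishing $\ell$-curvatures. By Lemma 4.3 it is trivial, which means that $N_L=Q_L$. ∎

Let $p$ be generic, choose $p'\in S'$ above it, and put $b=g(p')$. Then $b$ is generic. Choose $\sigma\in E_p$ with nonzero image in $(Q_B)_b$.

Suppose that a relation $\sum\lambda_ac_a(\sigma)=0$ holds on an étale neighbourhood $V$ of $z$. We may refine $V$ so that it maps to $S'$ and sends $\{u=0\}$ to $p'$. The image of (1) in $g^*Q_B$ is then a relation of the kind considered in Proposition 3.3. Consequently, if $(*)$ holds and we can arrange (a) or (b) by shrinking $V$, all $\lambda_a$ vanish. This gives total failure at $z$.

**Proof of (1).** Let $(p,q)$ be generic. If $M$ does not have vanishing $\ell$-curvatures, apply Lemma 4.2 and Proposition 4.1.

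Otherwise $(*)$ holds by Lemma 5.1. By genericity, $dg_{p'}(\xi)\ne0$. In the coordinates (4), all elements of $\mathfrak m_b$ are divisible by $uv$. An element whose derivative along $\xi$ is nonzero equals $uv$ times a unit. So $\mathfrak m_b\mathcal O_V=(uv)$ near $z$, and (a) holds.

**Proof of (2).** Condition $(*)$ holds by Lemma 5.1.

Suppose that $e=1$, and let $z$ lie in the hyperplane $P=\mathbb P(\ker dg_{p'})\subset F$. Choose the $t_i$ so that they restrict to local coordinates on $P$. On $V$, a local parameter at $b$ pulls back to $uv$, where $v$ is a local equation of the strict transform of $g^{-1}(b)$. The functions $u,v,t_i$ are local coordinates, so (a) holds.

Suppose that $e\ge2$, and let $z\in F$ be arbitrary. Take two members $x,x'$ of a system of local coordinates at $b$. Since $g$ is smooth, $y=(x/x')|_F$ is a ratio of independent linear forms, so it is nonconstant. Label local coordinates $v,t_1,\dots,t_{d-2}$ of $F$ at $z$ so that $\partial y/\partial v\ne0$. Given a relation on $V$, shrink $V$ around a generic point of $\{u=0\}$. Then (b) holds. ∎

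## 6. Proof of Theorem B

Choose $k_0$ so that $S$, $M$ and $p$ are defined over it, and let $q\in F$ be generic.

**Lemma 6.1.** *Let $h:C\to S_1$ be a morphism from a smooth connected curve, with $h(o)=q$ for some $o\in C$ and $h(C)\not\subset F$. Then the value at $o$ of any horizontal section of $h^*M$ lies in $M^{\rm fin}_p$.*

*Proof.* Spread out $(C,o,h)$ to a smooth family of connected curves $\pi:\mathcal C\to T$, a section $\varepsilon:T\to\mathcal C$, and a morphism $h:\mathcal C\to S_1$ with $h\varepsilon(T)\subset F$.

Since $q$ is generic, $h\varepsilon(T)$ is dense in $F$. The closure of $h(\mathcal C)$ is irreducible and strictly contains the divisor $F$. So $h$ is dominant.

After shrinking $T$ over $k_0$, the spaces $H^0(\mathcal C_t,h^*M)$ are the fibres of a connection $N$ on $T$. Evaluation is a horizontal injection $\pi^*N\to h^*M$. Pulling back by $\varepsilon$ embeds $N$ in the trivial connection $E_p\otimes\mathcal O_T$, so $N$ is trivial. By §2.2, $\pi^*N\subset h^*M^{\rm fin}$. Now evaluate at $o=\varepsilon(t_0)$. ∎

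If $\sigma\in M_p^{\rm fin}$, then $c(\sigma)$ comes from $\mathcal K^2(M^{\rm fin})_z$, which is zero by the Bloch–Ogus theorem.

Conversely, suppose that $c(\sigma)=0$. By (1) there is a closed rational $E$-valued $1$-form $\beta$ with residue $\sigma$ along $F_2$ and no pole along $F_1$.

Trivialise $M$ by holomorphic horizontal sections on a small ball around $q$ in $S_1$. Let $f_\nu=0$ be the analytic branches at $q$ of the polar divisor of $\beta$. None of them is $F$. The first cohomology of their complement in the ball has basis $d\log f_\nu$. So there we can write
$$[\beta]=\sum_\nu\sigma_\nu\,[d\log f_\nu],\qquad\sigma_\nu\in E_p.$$
Integrating over a small loop around $F_2$ gives
$$\sigma=\sum_\nu\operatorname{mult}_q(f_\nu)\,\sigma_\nu .$$

Each branch lies on an algebraic prime divisor $D\ne F$. The residue of $\beta$ along $D$ is an algebraic horizontal section on a dense smooth open subset $D^\circ\subset D-F$. On the branch it equals the constant $\sigma_\nu$.

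In the normalisation of $D$, choose an irreducible curve that passes through the point corresponding to the branch and meets $D^\circ$. On the normalisation of this curve, the residue extends to a horizontal section with value $\sigma_\nu$ at a point above $q$. By Lemma 6.1, $\sigma_\nu\in M^{\rm fin}_p$. Hence $\sigma\in M_p^{\rm fin}$. ∎

## 7. Proof of Theorem C

Let $s\in S$ be generic. We write $H^n_Z(U)$ for $H^n_{Z\cap U}(U,M)$. By the usual formal argument ([BO, §§4–5], [CTHK, §2.1]), exactness of (G) at $s$ follows from this effacement property.

> Let $U$ be a neighbourhood of $s$, let $Z\subset S$ be closed of codimension $\ge m\ge1$, and let $\gamma\in H^n_Z(U)$. Then $\gamma$ vanishes in $H^n_{Z'}(U'')$ for some closed $Z'\supset Z$ of codimension $\ge m-1$ and some neighbourhood $U''\subset U$ of $s$.

After shrinking $U$, we may assume that $Z$ is nonempty and that all its components contain $s$. Then $W=Z-U$ has codimension at least $2$ in $S$. By excision, $\gamma\in H^n_Z(S-W)$.

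**Spreading out.** Spread out $W\subset Z$ to closed subsets $\mathcal W\subset\mathcal Z\subset S\times T$ over $k_0$. Shrink $T$ so that all fibres $W_t$ have codimension $\ge2$ and all fibres $Z_t$ have codimension $\ge m$. Shrink it further so that the spaces
$$\mathcal V_t=H^n_{Z_t}(S-W_t)$$
are the fibres of a Gauss–Manin connection $\mathcal V$, compatible with base change. We have $\gamma\in\mathcal V_{t_0}$.

Let $\bar T$ be a projective closure of $T$ over $k_0$, and let $\overline{\mathcal W},\overline{\mathcal Z}\subset S\times\bar T$ be the closures. They are defined over $k_0$ and $s$ is generic. Hence their fibres $\overline{\mathcal W}_s$ and $\overline{\mathcal Z}_s$ have codimension at least $2$ and at least $1$ in $\bar T$, respectively. Moreover $t_0\in\overline{\mathcal Z}_s-\overline{\mathcal W}_s$, so in particular $\dim T\geq1$.

**Choosing a curve.** Intersect $\bar T$ with $\dim T-1$ general hyperplanes through $t_0$, and take a component through $t_0$. This is a complete irreducible curve $\bar C$ that is disjoint from $\overline{\mathcal W}_s$ and not contained in $\overline{\mathcal Z}_s$. Let $C$ be the normalisation of $\bar C\cap T$, and lift $t_0$ to it.

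The projection of $\overline{\mathcal W}\cap(S\times\bar C)$ to $S$ is closed and misses $s$. Let $U'$ be its complement. Let $Z'$ be the closure of $\bigcup_{t\in C}Z_t$. It contains $Z$ and has codimension $\ge m-1$.

**Moving the class.** For all $t\in C$ we have $U'\subset S-W_t$ and $Z_t\subset Z'$. Restricting and enlarging supports, in the family over $C$, gives a horizontal map
$$\phi:\mathcal V|_C\longrightarrow H^n_{Z'}(U')\otimes\mathcal O_C .$$
Its image is a subconnection of a trivial connection. So the subspace $\phi_t(\mathcal V_t)$ does not depend on $t$.

Choose $t_1\in C$ with $s\notin Z_{t_1}$. Then $\phi_{t_0}(\gamma)\in\phi_{t_1}(\mathcal V_{t_1})$ comes from a class supported on $Z_{t_1}$. It therefore vanishes on $U''=(U\cap U')-Z_{t_1}$, which contains $s$. ∎

## 8. Gauss–Manin connections and sharpness

**Proof of Corollary D.** As in [EV], Deligne's decomposition $Rf_*\mathbb C\simeq\bigoplus_j R^jf_*\mathbb C[-j]$ [D1] and the comparison theorem [D2] give
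$$\mathcal K^n(f)\simeq\bigoplus_j\mathcal K^{n-j}(M^j).$$
The same holds after base change to any smooth variety.

The connection $M^0$ is finite, and $\mathcal K^i=0$ for $i\le1$. Together with the Bloch–Ogus theorem this gives (1).

Each $M^j$ is regular singular and semisimple [D3, 4.2.6], so Theorem A(2) gives the first claim of (2). For a non-isotrivial family of curves, $R^1f_*\mathbb C$ has infinite monodromy, by the theorem of the fixed part and Torelli's theorem. This gives the second claim.

For (3), spread out so that the Hodge cohomology sheaves are locally free and the Hodge–de Rham spectral sequence degenerates. Arrange also that the Kodaira–Spencer map $\theta(\xi)$ is nonzero modulo every maximal ideal. By Katz's formula [K2, Theorem 3.2], the map induced by $\psi(\xi)$ between successive graded pieces of the conjugate filtration is, up to sign, the Frobenius pullback of $\theta(\xi)$. So $\psi(\xi)\ne0$ at every maximal ideal, and $E_p^\psi\ne E_p$. Proposition 4.1 applies. ∎

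**Example 8.1 (two blow-ups are needed).** On $S=\mathbb G_m^2$, define $M$ by a basis $e_0,e_1,e_2$ with
$$\nabla e_0=0,\qquad\nabla e_i=e_0\,d\log x_i\quad(i=1,2).$$
It has infinite unipotent monodromy. We claim that $\mathcal K^2(M)=0$ on the blow-up $S_1$ of any point $p$.

The connection is invariant under translations. So Theorem C gives $\mathcal K^2(M)=0$ on all of $S$, and it remains to treat closed points $z\in F$.

An element of $\mathcal K^2(M)_z$ comes from a class supported on a curve. By purity it extends to a class in $H^2(S_1,M)$ that vanishes generically. By the blow-up formula, this class is the sum of a Gysin class from $F$ and a class pulled back from $S$. The second summand vanishes generically, hence near $p$. So it suffices to show that $c(\sigma)=0$ for all $\sigma\in E_p$.

Clearly $c(e_0)=0$. For a nontrivial character $\chi=x_1^{n_1}x_2^{n_2}$, the form
$$(n_1e_1+n_2e_2)\,d\log(\chi-\chi(p))$$
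is closed. If the strict transform of $\{\chi=\chi(p)\}$ misses $z$, then $\chi-\chi(p)$ is a local equation of $F$ at $z$. In that case $c(n_1e_1+n_2e_2)=0$.

The strict transforms for $\chi=x_1,\ x_2,\ x_1x_2$ meet $F$ in three distinct points. So at least two of them miss $z$, and $c(e_1)=c(e_2)=0$. ∎

## References

- [An] Y. André, *G-functions and geometry*, Aspects of Mathematics E13, Vieweg, 1989.
- [BO] S. Bloch, A. Ogus, Gersten's conjecture and the homology of schemes, *Ann. Sci. École Norm. Sup.* (4) 7 (1974).
- [CL] A. Chambert-Loir, Théorèmes d'algébricité en géométrie diophantienne, Séminaire Bourbaki, exposé 886 (2001), arXiv:math/0103192.
- [CTHK] J.-L. Colliot-Thélène, R. Hoobler, B. Kahn, The Bloch–Ogus–Gabber theorem, *Fields Inst. Commun.* 16 (1997), 31–94.
- [D1] P. Deligne, Théorème de Lefschetz et critères de dégénérescence de suites spectrales, *Publ. Math. IHÉS* 35 (1968).
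- [D2] P. Deligne, *Équations différentielles à points singuliers réguliers*, Lecture Notes in Math. 163, Springer, 1970.
- [D3] P. Deligne, Théorie de Hodge II, *Publ. Math. IHÉS* 40 (1971).
- [EV] H. Esnault, E. Viehweg, Germs of de Rham cohomology classes which vanish at the generic point, arXiv:math/9801033.
- [HTT] R. Hotta, K. Takeuchi, T. Tanisaki, *D-modules, perverse sheaves, and representation theory*, Birkhäuser, 2008.
- [K1] N. Katz, Nilpotent connections and the monodromy theorem, *Publ. Math. IHÉS* 39 (1970), 175–232.
- [K2] N. Katz, Algebraic solutions of differential equations ($p$-curvature and the Hodge filtration), *Invent. Math.* 18 (1972), 1–118.
- [Ko1] J. Kollár, Shafarevich maps and plurigenera of algebraic varieties, *Invent. Math.* 113 (1993).
- [Ko2] J. Kollár, *Singularities of the minimal model program*, Cambridge University Press, 2013.
- [O] A. Ogus, Higgs cohomology, $p$-curvature, and the Cartier isomorphism, *Compos. Math.* 140 (2004).
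- [PZ] I. Panin, K. Zainoulline, Variations on the Bloch–Ogus theorem, *Doc. Math.* 8 (2003), arXiv:math/0203128.
- [Sch] S. Schreieder, A moving lemma for cohomology with support, *Épijournal Géom. Algébrique* (2024), arXiv:2207.08297.
- [SZ] A. Schmidt, K. Zainoulline, Generic injectivity for étale cohomology and pretheories, *J. Algebra* 263 (2003).
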